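\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\disk}{(\varepsilon\mathbb{Z})^d}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\De}{\mathscr{D}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[An elementary proof of the harmonic approximation]{An elementary proof of the harmonic approximation for difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $H_\ep=T_\ep+V_\ep$ be a difference operator on $\ell^2(\disk)$ with variable coefficients, jumps of unbounded length and a multi-well potential. Klein and Rosenberger proved by microlocal methods that its $k$-th eigenvalue is $\ep e_k+O(\ep^{6/5})$, where $e_k$ is the $k$-th eigenvalue of a direct sum of harmonic oscillators. We give a short proof based on Taylor's formula, averages over cubes and the min-max principle. It works under weaker assumptions and yields the remainder $O(\ep^{3/2})$.
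\end{abstract}

\maketitle

\section{Introduction}

This note concerns the bottom of the spectrum, for small $\ep>0$, of the operators
\begin{equation}\label{Hep}
H_\ep=T_\ep+V_\ep,\qquad T_\ep=\sum_{\eta\in\Z^d}a_\eta(\,\cdot\,,\ep)\,\tau_{\ep\eta},\qquad (\tau_\gamma u)(x)=u(x+\gamma),
\end{equation}
on $\ell^2(\disk)$. The potential $V_\ep$ acts by multiplication and has finitely many non-degenerate wells.

Klein and Rosenberger \cite{KR} proved that the low-lying eigenvalues of $H_\ep/\ep$ converge to those of a direct sum of harmonic oscillators, one for each well. This is the lattice counterpart of results of Simon \cite{Si} and Helffer-Sj\"ostrand \cite{HS} for Schr\"odinger operators. The proof in \cite{KR} localizes in phase space at the scale $\ep^{2/5}$. It requires a pseudo-differential calculus on the lattice, a Calder\'on-Vaillancourt theorem, IMS formulas in position and in momentum, and a discrete Persson theorem. The proof given here uses none of these, nor the Fourier transform. From spectral theory it needs only the min-max principle and the completeness of the Hermite functions.

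More elementary arguments are known when $T_\ep$ is the nearest-neighbor Laplacian. Di Ges\`u \cite{DG} combines the IMS formula with a frequency cut-off to bound the first two eigenvalues of the discrete oscillator. Keller, Pettinari and van de Ven \cite{KPV} prove convergence of all low-lying eigenvalues for a range of scalings. Their lower bound relies on the nodal intervals of Hermite functions and the Agmon-Allegretto-Piepenbrink theorem. Closest to our approach is the treatment of Harper's matrix by Bump, Diaconis, Hicks, Miclo and Widom \cite[Section 4]{BDHMW}. They embed the lattice functions into $L^2(\R)$ by Fourier interpolation, show that sequences of bounded energy are precompact, and deduce convergence of the eigenvalues, without a rate.

We work in the following setting, where $\jap{\eta}=(1+|\eta|^2)^{1/2}$.

\begin{hyp}\label{hyp}
All coefficients and potentials are real, and the following holds for all sufficiently small $\ep>0$, all $x\in\disk$ and all $\eta\in\Z^d$.
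\begin{enumerate}
\item[(a)]
\begin{enumerate}
\item[(i)] There are functions $a^{(0)}_\eta,a^{(1)}_\eta\in C^1(\R^d)$, independent of $\ep$, such that
\begin{equation}\label{aexp}
a_\eta(x,\ep)=a_\eta^{(0)}(x)+\ep\,a_\eta^{(1)}(x)+R_\eta(x,\ep),
\end{equation}
where, for $s=0,1$ and every $p\in\N$,
\begin{equation}\label{decay}
\|a_\eta^{(s)}\|_\infty+\|\nabla a_\eta^{(s)}\|_\infty\le C_p\jap{\eta}^{-p},\qquad |R_\eta(x,\ep)|\le C_p\,\ep^2\jap{\eta}^{-p}.
\end{equation}
\item[(ii)] On $\R^d$ one has $\sum_\eta a_\eta^{(0)}=0$, and $a^{(0)}_\eta\le0$ if $\eta\ne0$.
\item[(iii)] $a_\eta(x,\ep)=a_{-\eta}(x+\ep\eta,\ep)$.
\end{enumerate}
\item[(b)]
\begin{enumerate}
\item[(i)] $V_\ep=V_0+\ep V_1+O(\ep^2)$ uniformly on bounded sets, with $V_0\in C^3(\R^d)$ and $V_1\in C^1(\R^d)$.
\item[(ii)] $V_\ep(x)\ge c_0$ if $|x|\ge R_0$, with $c_0,R_0>0$ independent of $\ep$.
\item[(iii)] $V_0$ is non-negative, its zeros are $x_1,\dots,x_m$ $(m\ge1)$, and the matrices $\tilde A^j:=\frac12\operatorname{Hess}V_0(x_j)$ are positive definite.
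\end{enumerate}
\item[(c)] Put $t_s(\,\cdot\,,\xi):=\sum_\eta a_\eta^{(s)}e^{-i\eta\cdot\xi}$ for $s=0,1$. Then $t_0(x_j,\xi)>0$ for all $j$ and all $\xi\in\R^d\setminus2\pi\Z^d$.
\end{enumerate}
\end{hyp}

\begin{rem}\label{rem}
\begin{enumerate}
\item[(a)] Hypothesis 1.1 of \cite{KR} implies Hypothesis \ref{hyp}. There the coefficients are indexed by $\gamma=\ep\eta$, the symbols $t_0,t_1$ being independent of $\ep$. The weighted $\ell^2$-bounds in its condition (a)(iv) dominate each single coefficient, and so give the estimates in \eqref{decay} at the lattice points. As $\ep$ varies these points are dense in $\R^d$, so the bounds on $a^{(s)}_\eta$ and $\nabla a^{(s)}_\eta$ hold everywhere. The other conditions above are contained in those of \cite{KR}.

\item[(b)] By \eqref{decay} and (a)(iii), $T_\ep$ is symmetric and bounded uniformly in $\ep$. Hence $H_\ep$ is self-adjoint and bounded below on the maximal domain $\De$ of $V_\ep$.

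\item[(c)] Letting $\ep\to0$ in (a)(iii), along lattice points that converge to a given point of $\R^d$, we find $a^{(0)}_\eta=a^{(0)}_{-\eta}$. In particular $\sum_\eta a^{(0)}_\eta\,\eta=0$.

\item[(d)] For each $j$, the vectors $\eta$ with $a^{(0)}_\eta(x_j)<0$ generate the group $\Z^d$. Indeed, if they generated a proper subgroup, the quotient would have a non-trivial character $\eta\mapsto e^{-i\eta\cdot\xi}$. Then $\xi\notin2\pi\Z^d$ and $t_0(x_j,\xi)=\sum_\eta a_\eta^{(0)}(x_j)=0$, contrary to Hypothesis \ref{hyp}(c). It follows that the matrix
\begin{equation}\label{Bj}
B_j:=-\tfrac12\sum_\eta a_\eta^{(0)}(x_j)\,\eta\eta^{T}
\end{equation}
is positive definite. As in \cite{KR}, $t_0(x_j,\xi)=\xi\cdot B_j\xi+O(|\xi|^4)$.
\end{enumerate}
\end{rem}

\begin{theo}\label{main}
Assume Hypothesis \ref{hyp} and put $A^j:=B_j^{1/2}\tilde A^jB_j^{1/2}$. Let $e_1\le e_2\le\dots$ be the eigenvalues, repeated according to multiplicity, of $K:=\bigoplus_{j=1}^mK_j$, where $K_j$ is the harmonic oscillator
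\[
K_j:=-\Delta+z\cdot A^jz+V_1(x_j)+t_1(x_j,0)\quad\text{on }L^2(\R^d_z).
\]
Let $n\ge1$. For small $\ep$, the operator $H_\ep$ has at least $n$ eigenvalues below its essential spectrum, and the lowest ones $E_1(\ep)\le\dots\le E_n(\ep)$, repeated according to multiplicity, satisfy
\begin{equation}\label{asym}
E_k(\ep)=\ep\,e_k+O(\ep^{3/2})\qquad\text{as }\ep\to0 .
\end{equation}
\end{theo}

By Remark \ref{rem}(a) this contains Theorem 1.3 of \cite{KR}, where the remainder is $O(\ep^{6/5})$. The exponent $3/2$ is the one to be expected from the WKB expansions in \cite{KR2}, which are constructed under stronger assumptions.

The idea of the proof is that no sharp lower bound is needed. Sample the first $N$ eigenfunctions of the oscillators on the lattice. By Taylor's formula, their span is invariant under $H_\ep$ up to an error $O(\ep^{3/2})$. It therefore suffices to show that $H_\ep/\ep$ is large on the orthogonal complement when $N$ is large, and for this crude estimates will do. A function of energy $O(\ep)$ is close to a step function on finitely many small cubes near the wells. Such step functions are close to the span of finitely many Hermite functions.

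Several ingredients are borrowed. That consistency and compactness together give spectral convergence is a classical principle of numerical analysis (see Stummel \cite{St} and Chatelin \cite{Ch}), and it is also the scheme of \cite{BDHMW}. Here Proposition \ref{gap} takes the place of compactness, with no interpolation and no passage to subsequences. Sampled Hermite functions serve as test functions in \cite{KR} and \cite{KPV}. The averaging over cubes comes from the proof of the Kolmogorov-Riesz theorem, as presented by Hanche-Olsen and Holden \cite{HH}. Writing a jump as a word in given generators is a standard device for random walks on groups (see Diaconis and Saloff-Coste \cite{DS}).

Section \ref{prelim} introduces the sampling map and its two basic properties. Section \ref{local} contains the bound on the orthogonal complement, and Section \ref{proof} deduces the theorem.

\section{Notations and Preliminaries}\label{prelim}

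Throughout, $h:=\sqrt\ep$, and all statements refer to sufficiently small $\ep$. The constants $c,C>0$ do not depend on $\ep$. The lattice carries the counting measure, and scalar products are linear in the second argument.

By Remark \ref{rem}(d) there are finite sets $F_j$ which generate $\Z^d$ and satisfy $a^{(0)}_\eta(x_j)<0$ for $\eta\in F_j$. We fix $r\in(0,1]$ so small that the wells are at least $2r$ apart and
\begin{equation}\label{ell}
a^{(0)}_\eta(x)\le-c\qquad\text{for }\eta\in F_j,\ |x-x_j|\le r .
\end{equation}
The sets $\Omega_j:=\{x\in\disk:|x-x_j|<r\}$ are then finite and disjoint.

The substitution $y=B_j^{1/2}z$ shows that $K_j$ is unitarily equivalent to
\[
\hat K_j:=-\nabla\cdot B_j\nabla+y\cdot\tilde A^jy+V_1(x_j)+t_1(x_j,0).
\]
Let $\hat K:=\bigoplus_j\hat K_j$, acting in $\Hi:=\bigoplus_{j=1}^mL^2(\R^d)$. The Hermite functions provide an orthonormal basis $(g_k)_{k\ge1}$ of $\Hi$ whose components are Schwartz functions, with $\hat Kg_k=e_kg_k$ and $e_k\to\infty$.

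For a tuple $f=(f_1,\dots,f_m)$ of functions on $\R^d$ we define its \emph{sample} $Sf\in\De$ by
\begin{equation}\label{S}
(Sf)(x):=h^{d/2}f_j\Bigl(\frac{x-x_j}{h}\Bigr)\quad\text{for }x\in\Omega_j,\qquad Sf:=0\quad\text{outside }\textstyle\bigcup_j\Omega_j .
\end{equation}
When $x$ runs through $\disk$, the point $y=(x-x_j)/h$ runs through a translate of $h\Z^d$. Comparison with an integral gives
\begin{equation}\label{sum}
h^d\sum_y\jap{y}^{-2d}\le C .
\end{equation}

\begin{Lem}\label{riemann}
Let the components of $f$ and $g$ be finite linear combinations of Schwartz functions and indicator functions of cubes. Then
\[
\skp{Sf}{Sg}=\skp{f}{g}_{\Hi}+O(h).
\]
\end{Lem}

\begin{proof}
Put $\phi:=\bar f_jg_j$. The contribution of $\Omega_j$ to the left hand side is the Riemann sum $\sum_{|y|<r/h}h^d\phi(y)$. We compare $h^d\phi(y)$ with the integral of $\phi$ over $y+[0,h)^d$. Only $O(h^{1-d})$ of these small cubes meet a face of a cube occurring in $f_j$ or $g_j$, and each of them gives an error $O(h^d)$. On the others the error is $O(h^{d+1}\jap{y}^{-2d})$ by the mean value theorem. The omitted terms $h^d\phi(y)$ with $|y|\ge r/h$ obey the same bound, because $\phi$ decreases rapidly. By \eqref{sum} the total error is $O(h)$.
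\end{proof}

\begin{Lem}\label{taylor}
If the components of $f$ are Schwartz functions, then
\[
\|H_\ep Sf-\ep\,S\hat Kf\|=O(h^3).
\]
\end{Lem}

\begin{proof}
By linearity we may assume that only the component $\phi:=f_j$ is non-zero. Write $x=x_j+hy$ and put $w(x):=\phi(y)$ for all $x\in\disk$. Then $Sf=h^{d/2}\id_{\Omega_j}w$ and $w(x+\ep\eta)=\phi(y+h\eta)$. We write $\equiv$ for equality up to a term $O(h^3\jap{y}^{-d})$, uniformly in $x$. By \eqref{sum}, such a term has norm $O(h^{3-d/2})$.

Since $\jap{y+th\eta}^{-d}\le C\jap{\eta}^d\jap{y}^{-d}$ for $0\le t\le1$, Taylor's formula gives
\[
\phi(y+h\eta)=\sum_{0\le k<l}\frac{h^k}{k!}(\eta\cdot\nabla)^k\phi(y)+O\bigl(h^l\jap{\eta}^{l+d}\jap{y}^{-d}\bigr).
\]
We use this with $l=3,1,0$ for the three terms of \eqref{aexp}, respectively. The powers of $\jap{\eta}$ are absorbed by \eqref{decay}. As $\sum_\eta a^{(0)}_\eta=0$ and $\sum_\eta a^{(0)}_\eta\eta=0$, we obtain
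\begin{align}
(T_\ep w)(x)&\equiv\frac{h^2}{2}\sum_\eta a_\eta^{(0)}(x)\,(\eta\cdot\nabla)^2\phi(y)+h^2\sum_\eta a^{(1)}_\eta(x)\,\phi(y)\notag\\
&\equiv h^2\bigl(-\nabla\cdot B_j\nabla+t_1(x_j,0)\bigr)\phi(y).\label{kin}
\end{align}
In the second step we replaced $x$ by $x_j$, which changes $a^{(s)}_\eta(x)$ by at most $C_p\jap{\eta}^{-p}h|y|$. For $x\in\Omega_j$, Hypothesis \ref{hyp}(b) gives
\[
V_\ep(x)=h^2\bigl(y\cdot\tilde A^jy+V_1(x_j)\bigr)+O(h^3\jap{y}^3).
\]
Hence, on $\Omega_j$,
\begin{equation}\label{both}
T_\ep w+V_\ep\id_{\Omega_j}w\equiv h^2\,\id_{\Omega_j}\,(\hat K_j\phi)(y).
\end{equation}
Outside $\Omega_j$ we have $|y|\ge r/h$, so there any fixed Schwartz function of $y$ is $\equiv0$. By \eqref{kin}, the relation \eqref{both} therefore holds on the whole lattice. For the same reason $w\equiv\id_{\Omega_j}w$. Since $T_\ep$ is uniformly bounded, replacing $T_\ep w$ by $T_\ep\id_{\Omega_j}w$ in \eqref{both} costs $O(h^{3-d/2})$ in norm. It remains to multiply by $h^{d/2}$.
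\end{proof}

\section{Localization estimates}\label{local}

We first show that a function of low energy is concentrated near the wells and varies slowly there. Put
\[
\rho(x):=\min\{r,|x-x_1|,\dots,|x-x_m|\},\qquad u_j:=\id_{\Omega_j}u .
\]

\begin{Lem}\label{energy}
There are constants $C_0,C>0$ such that $q(u):=\skp{u}{H_\ep u}+C_0\ep\|u\|^2$ satisfies, for all $u\in\De$, $\eta\in\Z^d$ and $1\le j\le m$,
\begin{equation}\label{apriori}
\|\rho u\|^2\le C\,q(u),\qquad\|\tau_{\ep\eta}u_j-u_j\|^2\le C\,|\eta|^2q(u).
\end{equation}
\end{Lem}

\begin{proof}
By Hypothesis \ref{hyp}(a)(iii) we have $\sum_{x,\eta}a_\eta(x,\ep)\bigl(|u(x+\ep\eta)|^2-|u(x)|^2\bigr)=0$. Expanding the square, we see that
\[
\skp{u}{T_\ep u}=\sum_{x,\eta}a_\eta(x,\ep)\Bigl(|u(x)|^2-\tfrac12|u(x+\ep\eta)-u(x)|^2\Bigr).
\]
By \eqref{decay}, replacing $a_\eta(x,\ep)$ by $a_\eta^{(0)}(x)$ changes this sum by $O(\ep)\|u\|^2$. After the replacement the terms $|u(x)|^2$ drop out, by (a)(ii). Moreover $V_\ep\ge c\rho^2-C\ep$. This follows from (b)(i) and (b)(iii) for $|x|\le R_0$, and from (b)(ii) for $|x|\ge R_0$. Thus, if $C_0$ is large enough,
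\begin{equation}\label{form}
q(u)\ge c\,\|\rho u\|^2+\tfrac12\sum_{x,\eta}|a^{(0)}_\eta(x)|\,|u(x+\ep\eta)-u(x)|^2 .
\end{equation}
This proves the first inequality.

For the second, let first $\eta\in F_j$ and $x':=x+\ep\eta$. We claim that
\[
|u_j(x')-u_j(x)|^2\le C\Bigl(|a_\eta^{(0)}(x)|\,|u(x')-u(x)|^2+|(\rho u)(x)|^2+|(\rho u)(x')|^2\Bigr).
\]
If both points lie in $\Omega_j$, this follows from \eqref{ell}. If exactly one does, that point is within $\ep|\eta|$ of the sphere of radius $r$ about $x_j$, so $\rho\ge r/2$ there. If neither does, the left hand side vanishes. Summing over $x$ and using \eqref{form}, we get
\[
\delta(\eta):=\|\tau_{\ep\eta}u_j-u_j\|\le C\sqrt{q(u)}\qquad\text{for }\eta\in F_j .
\]
Translations are unitary, so $\delta(-\eta)=\delta(\eta)$ and $\delta(\eta+\eta')\le\delta(\eta)+\delta(\eta')$ on $\Z^d$. Each of the $d$ standard basis vectors is a finite sum of elements of $F_j\cup(-F_j)$. Hence every $\eta\in\Z^d$ is a sum of at most $C|\eta|$ such elements, and $\delta(\eta)\le C|\eta|\sqrt{q(u)}$.
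\end{proof}

\begin{prop}\label{gap}
For every $\Lambda\ge0$ there is an $N\in\N$ such that, for all sufficiently small $\ep$,
\[
\skp{u}{H_\ep u}\ge\Lambda\,\ep\,\|u\|^2\qquad\text{whenever }u\in\De\text{ and }u\perp Sg_1,\dots,Sg_N .
\]
\end{prop}

\begin{proof}
Let $M\ge1$ be an integer, to be chosen below, and let $\ep$ be so small that $\sqrt d\,Mh<r$. In each of the $m$ copies of $\R^d$ we cut $[-M,M)^d$ into half-open cubes $Q$ of side $1/M$. Let $\chi_Q\in\Hi$ be the indicator function of $Q$, normalized in $\Hi$. If $Q$ belongs to the $j$-th copy, then $S\chi_Q$ is a multiple of the indicator function of the \emph{cell}
\[
X_Q:=(x_j+hQ)\cap\disk\subset\Omega_j .
\]
The cells are disjoint. Let $P$ be the orthogonal projection onto the span of the $S\chi_Q$. It replaces a function by its mean value on each cell, and by $0$ outside the cells.

\medskip
\emph{Step 1: There is a constant $C_1$, independent of $M$, such that}
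\begin{equation}\label{avg}
\|u-Pu\|^2\le\frac{C_1}{M^2\ep}\,q(u)\qquad\text{for all }u\in\De .
\end{equation}
Outside the cells $\rho\ge Mh$, so the contribution of this region is at most $\|\rho u\|^2/(M^2\ep)$. This is of the required size by Lemma \ref{energy}.

The cube $x_j+hQ$ has side $\ell\ep$, where $\ell:=1/(Mh)\ge1$. So a cell contains at least $(\ell/2)^d$ points, and any two of them differ by $\ep\eta$ with $|\eta|_\infty<\ell$. There are at most $(3\ell)^d$ such $\eta$. By the Cauchy-Schwarz inequality and Lemma \ref{energy}, the cells contribute at most
\begin{align*}
\sum_Q\frac1{\#X_Q}\sum_{x,x'\in X_Q}|u(x')-u(x)|^2
&\le\Bigl(\frac2\ell\Bigr)^d\sum_{j=1}^m\sum_{|\eta|_\infty<\ell}\|\tau_{\ep\eta}u_j-u_j\|^2\\
&\le6^dm\,d\,C\,\ell^2q(u).
\end{align*}
Since $\ell^2=1/(M^2\ep)$, this proves \eqref{avg}.

\medskip
\emph{Step 2: Choice of $M$ and $N$.}
Fix $M$ with $M^2\ge2C_1(\Lambda+C_0)$. There are finitely many cubes, and $(g_k)$ is a basis of $\Hi$. We can therefore choose $N$, independently of $\ep$, such that the remainders
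\[
\theta_Q:=\chi_Q-\sum_{k=1}^N\skp{g_k}{\chi_Q}_{\Hi}\,g_k\qquad\text{satisfy}\qquad\sum_Q\|\theta_Q\|_{\Hi}^2<\tfrac12 .
\]
If $u\perp Sg_1,\dots,Sg_N$, then $\skp{S\chi_Q}{u}=\skp{S\theta_Q}{u}$, and so
\[
\|Pu\|^2=\sum_Q\frac{|\skp{S\chi_Q}{u}|^2}{\|S\chi_Q\|^2}\le\|u\|^2\sum_Q\frac{\|S\theta_Q\|^2}{\|S\chi_Q\|^2}.
\]
The last sum does not depend on $u$. By Lemma \ref{riemann} it tends to $\sum_Q\|\theta_Q\|^2_{\Hi}<\frac12$ as $\ep\to0$. For small $\ep$ we conclude from \eqref{avg} that
\[
\tfrac12\|u\|^2\le\|u\|^2-\|Pu\|^2=\|u-Pu\|^2\le\frac{q(u)}{2(\Lambda+C_0)\,\ep}.
\]
By the definition of $q$, this is the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use the min-max principle in the form of \cite[Theorem XIII.1]{RS}. Put
\[
\mu_n(\ep):=\sup_{\zeta_1,\dots,\zeta_{n-1}\in\ell^2}\ \inf\bigl\{\skp{u}{H_\ep u}:u\in\De,\ \|u\|=1,\ u\perp\zeta_1,\dots,\zeta_{n-1}\bigr\}.
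\]
Then either $H_\ep$ has at least $n$ eigenvalues below its essential spectrum and $\mu_n(\ep)$ is the $n$-th of them, counting multiplicity, or $\mu_{n'}(\ep)=\inf\sigma_{\mathrm{ess}}(H_\ep)$ for all $n'\ge n$.

Fix $n$, and take $N$ from Proposition \ref{gap} with $\Lambda=|e_n|$. Enlarging $N$ preserves the conclusion, so we may assume $N\ge n$. By Lemmas \ref{riemann} and \ref{taylor}, the functions $\psi_k:=Sg_k$, $1\le k\le N$, satisfy
\begin{equation}\label{quasi}
\skp{\psi_k}{\psi_l}=\delta_{kl}+O(h),\qquad\|(H_\ep-\ep e_k)\psi_k\|=O(h^3).
\end{equation}
In particular they are linearly independent. Every $u\in\De$ has a unique decomposition
\[
u=v+w,\qquad v=\sum_{k=1}^Nc_k\psi_k,\qquad w\in\De,\quad w\perp\psi_1,\dots,\psi_N,
\]
and $\|v\|$, $\|w\|$ and the $|c_k|$ are bounded by $2\|u\|$. Put $G:=H_\ep-\ep e_n$. By \eqref{quasi},
\[
\Bigl\|Gv-\ep\sum_{k=1}^N(e_k-e_n)c_k\psi_k\Bigr\|\le Ch^3\|u\|.
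\]
We take scalar products with $w$ and with $v$, and recall that $\ep h=h^3$. This shows $\skp{w}{Gv}=O(h^3)\|u\|^2$, and then
\begin{equation}\label{block}
\skp{u}{Gu}=\ep\sum_{k=1}^N(e_k-e_n)|c_k|^2+\skp{w}{Gw}+O(h^3)\|u\|^2
\end{equation}
uniformly in $u$. Both estimates for $\mu_n(\ep)$ are read off from this identity.

\subsection{Estimate from above}
For any $\zeta_1,\dots,\zeta_{n-1}$, the span of $\psi_1,\dots,\psi_n$ contains a unit vector $u$ orthogonal to all of them. For this vector $w=0$, and the sum in \eqref{block} is non-positive. Hence
\[
\mu_n(\ep)\le\ep e_n+Ch^3 .
\]

\subsection{Estimate from below}
The coefficients $c_k$ are bounded linear functionals of $u$, say $c_k=\skp{\zeta_k}{u}$. If $u\perp\zeta_1,\dots,\zeta_{n-1}$, the sum in \eqref{block} is non-negative. By Proposition \ref{gap}, $\skp{w}{Gw}\ge0$ as well. Hence
\[
\mu_n(\ep)\ge\ep e_n-Ch^3 .
\]

We have shown that $\mu_n(\ep)=\ep e_n+O(\ep^{3/2})$ for every fixed $n$. Given $n$, choose $n'>n$ with $e_{n'}>e_n$. Then $\mu_{n'}(\ep)>\mu_n(\ep)$ for small $\ep$, which rules out the second alternative in the min-max principle. So $H_\ep$ has at least $n$ eigenvalues below its essential spectrum, $E_k(\ep)=\mu_k(\ep)$ for $k\le n$, and \eqref{asym} follows. \qed

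\end{document}
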